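# Logarithms of translations: short proofs of the Liouville and hyperfunction theorems for periodic elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchment and Pinchover proved a Liouville theorem for periodic elliptic operators, with exact dimension formulas, and a representation of exponentially growing solutions by hyperfunctions. We prove both at full strength by one elementary method. A compactness argument locates the spectrum of the lattice translations on a space of solutions. We then take logarithms of the translations, as in Floquet's theory of ordinary differential equations. The proofs use no Floquet transform, adjoint equation, holomorphic bundles or Stein theory.

## 1. Results and background

Let $P=\sum_{|\beta|\le m}a_\beta(x)\partial^\beta$ be an elliptic operator on $\mathbb R^n$, $n\ge2$, with smooth $\mathbb Z^n$-periodic complex coefficients. A *solution* is a solution of $Pu=0$ on $\mathbb R^n$. For $\zeta\in\mathbb C^n$, consider on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ the operator
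$$P(\zeta)=e^{-\zeta\cdot x}Pe^{\zeta\cdot x}=\sum_\beta a_\beta(x)(\partial+\zeta)^\beta=\sum_\alpha\zeta^\alpha P_\alpha .$$

For an integer $N\ge0$, let $\mathcal F_N(\zeta)$ be the space of *Floquet solutions* $e^{\zeta\cdot x}\sum_{|\alpha|\le N}x^\alpha p_\alpha(x)$ with periodic $p_\alpha$. A nonzero element of $\mathcal F_0(\zeta)$ is a *Bloch solution with exponent $\zeta$*. Let $Z$ be the set of purely imaginary exponents of Bloch solutions, modulo $2\pi i\mathbb Z^n$. In terms of the quasimomentum $k=-i\zeta$, this is the real Fermi surface.

Put $\Omega=[0,1]^n$. Let $V_N$ be the space of solutions with $\|u\|_{L^2(\Omega+\gamma)}\le C(1+|\gamma|)^N$ for $\gamma\in\mathbb Z^n$. Write $q_N=\binom{n+N}{n}$, and $q_N=0$ for $N<0$.

**Theorem A** ([KP1, Theorems 10 and 23]).

1. There is a nonzero solution of polynomial growth if and only if $Z\neq\emptyset$.
2. If $Z$ is infinite, then $\dim V_0=\infty$. If $Z$ is finite, then every $V_N$ is finite dimensional.
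3. If $Z$ is finite, then $V_N=\bigoplus_{\kappa\in Z}\mathcal F_N(\kappa)$.
4. If $Z$ is finite, then $\dim V_N\le q_N\dim V_0$.
5. Let $\kappa\in\mathbb C^n$, and let $0$ be an isolated, algebraically simple eigenvalue of $P(\kappa)$. Let $\lambda(\zeta)$ be its analytic continuation, with first nonzero homogeneous Taylor term $\lambda_l(\zeta-\kappa)$ of degree $l$. Then $\mathcal F_N(\kappa)$ is explicitly isomorphic to the space of polynomials $Q$ of degree at most $N$ with $\lambda_l(\partial)Q=0$. Its dimension is $q_N-q_{N-l}$. Hence, if $Z$ is finite and this hypothesis holds at each $\kappa\in Z$, then $\dim V_N$ is the sum of these dimensions.

For the second theorem, let
$$P=-\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i+c$$
have real coefficients, with $a=(a_{ij})$ positive definite. For $\xi\in\mathbb R^n$, the Krein–Rutman theorem gives the principal eigenvalue $\Lambda(\xi)$ of $P(\xi)$. It is real, isolated and algebraically simple, and has a positive eigenfunction $p_\xi$, which we normalize by $p_\xi(0)=1$. Put
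$$u_\xi=e^{\xi\cdot x}p_\xi,\qquad \Xi=\{\xi\in\mathbb R^n:\Lambda(\xi)=0\},\qquad h(x)=\max_{\xi\in\Xi}\xi\cdot x .$$

If $\sup\Lambda>0$, then $\Xi$ is a compact real-analytic hypersurface (§4, Step 1). Its complexification $\Xi_{\mathbb C}$ is the complex zero set of $\Lambda$ near $\Xi$. A *hyperfunction* on $\Xi$ is a linear functional $\nu$ on the real-analytic functions on $\Xi$ such that, for every neighbourhood $U$ of $\Xi$ in $\Xi_{\mathbb C}$, we have $|\nu(\psi)|\le C_U\sup_U|\psi|$ for all $\psi$ holomorphic on $U$.

**Theorem B** ([KP1, Theorem 18]). Suppose $\sup\Lambda>0$. The following are equivalent.

- The function $u$ is a solution, and $|u(x)|\le C_\varepsilon e^{h(x)+\varepsilon|x|}$ for every $\varepsilon>0$.
- There is a hyperfunction $\nu$ on $\Xi$ with $u(x)=\nu(\xi\mapsto u_\xi(x))$ for all $x$.

### Previous work

Avellaneda–Lin [AL], Moser–Struwe [MS] and Li–Wang [LW] proved Liouville theorems for special second-order operators by homogenization. Part 1 of Theorem A is in [Ku1, Theorem 4.3.1]. The function $\Lambda$ and the surface $\Xi$ come from Agmon [Ag] and Lin–Pinchover [LP].

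The proofs of the full theorems known to me follow [KP1]. They view a solution as a functional annihilating the range of the adjoint operator. Paley–Wiener theorems for the Floquet transform then turn the problem into the description of a cokernel on sections of Hilbert bundles. For Theorem B, that description also uses the Oka–Grauert principle, regularized determinants, Bishop's extension theorem, Allan's theorem on holomorphic right inverses, and the minimality of positive Bloch solutions. The extensions to abelian coverings [KP2] and to distributions on $\Xi$ [Ku2] use the same dual scheme.

### What is new

The theorems are due to Kuchment and Pinchover, and the contribution here is the proof. Lemma 1 replaces the global Floquet theory in both theorems. One explicit integral replaces the extension and division theorems on Stein manifolds, and gives a formula for $\nu$.

Several individual devices are classical. The recentring in Lemma 1 is in the spirit of Beurling [Be] and of the method of limit operators. The nilpotence argument in §3 is that of Gelfand and Hille [Hi]. Difference operators are used as in [MS, KP2], and the final count of jets is a shortened form of the one in [KP1]. The integral in §4 is an operator Bochner–Martinelli formula; compare [KM, MP]. We prove everything we need from these devices.

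### Standard facts used

We use the spectral theory of a single bounded operator, the strong maximum principle, and the following three facts. Fix $0<\theta<1$, and put $E=C^{m,\theta}(\mathbb T^n)$ and $E_0=C^{0,\theta}(\mathbb T^n)$.

**(F1) Interior estimates.** The $C^{m,\theta}$ norm of a solution on a ball is at most a constant times its $L^2$ norm on a larger concentric ball. The constant is unchanged by lattice translations. In particular, every locally bounded sequence of solutions has a subsequence converging locally uniformly to a solution.

**(F2) Simple eigenvalues** [Ka, Chapter VII]. Suppose $0$ is an isolated, algebraically simple eigenvalue of $P(\zeta)$ for all $\zeta$ in a compact set $K$. For $\zeta$ near $K$, the Riesz projection $\Pi_\zeta$ for a small circle about $0$ has rank one. This projection and its eigenvalue $\lambda(\zeta)$ are holomorphic in $\zeta$, and $P(\zeta)+\Pi_\zeta:E\to E_0$ is invertible. By elliptic regularity, the spectral data in $E_0$ and in $L^2$ agree.

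**(F3) Phragmén–Lindelöf** [Bo, Chapter 6]. An entire function of exponential type zero that is $O((1+|s|)^N)$ on the real axis is a polynomial of degree at most $N$.

## 2. Three lemmas

Write $T^\gamma u=u(\cdot+\gamma)$ for $\gamma\in\mathbb Z^n$, and let $T_1,\dots,T_n$ be the unit translations. The Bloch solutions are exactly their joint eigenvectors among solutions.

Let $w>0$ be continuous, with $w(x+y)\le w(x)w(y)$. By (F1), the solutions with $\|u\|=\sup|u|/w<\infty$ form a Banach space $X_w$. On it, $\|T^\gamma\|\le w(\gamma)$.

Let $\mathfrak A$ be the norm-closed commutative algebra generated by the $T^\gamma$ on $X_w$. Its elements preserve locally uniform convergence of bounded sequences. Indeed, finite combinations of translations do, and the property passes to norm limits.

**Lemma 1.** If $H\in\mathfrak A$ and $s$ is a boundary point of the spectrum $\sigma(H)$, then $Hv=sv$ for some Bloch solution $v\in X_w$. Consequently, $\sigma(H)$ lies in the convex hull of the eigenvalues of $H$ on Bloch solutions, and is finite if there are only finitely many of these.

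*Proof.* Let $Y\ne0$ be the common kernel of finitely many elements of $\mathfrak A$, possibly $Y=X_w$. We claim that for every $H\in\mathfrak A$, each $s\in\partial\sigma(H|_Y)$ is an eigenvalue of $H|_Y$.

Boundary points of the spectrum are approximate eigenvalues. So there are $u_k\in Y$ with $\|u_k\|=1$ and $\|(H-s)u_k\|\to0$. Choose $x_k\in\Omega$ and $\gamma_k\in\mathbb Z^n$ with $|u_k(x_k+\gamma_k)|\ge\frac12w(x_k+\gamma_k)$, and put
$$v_k=T^{\gamma_k}u_k/w(\gamma_k).$$
Then $v_k\in Y$, $\|v_k\|\le1$ and $\|(H-s)v_k\|\to0$. Moreover,
$$|v_k(x_k)|\ge\frac{w(x_k+\gamma_k)}{2w(\gamma_k)}\ge\frac1{2w(-x_k)}\ge \mathrm{const}>0 .$$
By (F1), a subsequence converges locally uniformly to a nonzero $v\in Y$ with $Hv=sv$. This proves the claim.

Apply the claim to $H$ on $X_w$, then to $T_1$ on $\ker(H-s)$, then to $T_2$ on the resulting eigenspace, and so on. This produces a joint eigenvector. Finally, a compact plane set lies in the convex hull of its boundary, and is finite if its boundary is finite. ∎

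The next lemma is the analogue of the Floquet–Lyapunov factorization.

**Lemma 2.** Let $X$ be a translation-invariant Banach space of solutions in which norm convergence implies locally uniform convergence. Let $A_1,\dots,A_n$ be commuting bounded operators on $X$ with $e^{A_j}=T_j$. Then $(Sv)(x)=(e^{-x\cdot A}v)(x)$ defines a bounded map $S:X\to E$, and
$$v(x)=(Se^{x\cdot A}v)(x),\qquad \sum_\alpha P_\alpha SA^\alpha=0. \tag{1}$$

*Proof.* Put $U(x,y)=(e^{-y\cdot A}v)(x)$, so that $Sv(x)=U(x,x)$. Since $e^{\gamma\cdot A}=T^\gamma$, we have $U(x+\gamma,y+\gamma)=U(x,y)$. Thus $Sv$ is periodic. Boundedness follows from (F1) and the exponential series, and the first identity is immediate.

Differentiating $Sv$ amounts to applying $\partial_x+\partial_y$ to $U$. Replacing $v$ by $A_jv$ amounts to applying $-\partial_{y_j}$. Hence $\sum P_\alpha SA^\alpha v$ is the restriction to $y=x$ of
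$$\sum_\beta a_\beta(x)(\partial_x+\partial_y-\partial_y)^\beta U=P\,U(\cdot,y)=0.\qquad∎$$

We shall use (F2) with $K=\{\kappa\}$ and with $K=\Xi$. In either case there is a point $x_0$ at which the eigenfunctions $p_\zeta$ do not vanish for $\zeta$ near $K$; for $\Xi$, take $x_0=0$. Normalize $p_\zeta(x_0)=1$ and write
$$u_\zeta=e^{\zeta\cdot x}p_\zeta,\qquad \Pi_\zeta f=\ell_\zeta(f)\,p_\zeta .$$
Then $Pu_\zeta=\lambda(\zeta)u_\zeta$. Let $\mathcal O(K,Y)$ denote the germs at $K$ of holomorphic $Y$-valued functions, and let $\mathcal O(K)=\mathcal O(K,\mathbb C)$. Let $\delta_x\in E^*$ be evaluation at $x$.

**Lemma 3.** Let $u$ be a function on $\mathbb R^n$, and let $\Theta$ be a linear functional on $\mathcal O(K,E^*)$ such that
$$\Theta\big(F(\zeta)P(\zeta)\big)=0\quad\text{for all }F\in\mathcal O(K,E_0^*),\qquad \Theta(e^{\zeta\cdot x}\delta_x)=u(x). \tag{2}$$
Then the functional $\mu(\varphi)=\Theta(\varphi\,\ell_\zeta)$ on $\mathcal O(K)$ vanishes on multiples of $\lambda$, and $u(x)=\mu(u_\zeta(x))$.

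*Proof.* The first claim follows from $\lambda\ell_\zeta=\ell_\zeta P(\zeta)$. For the second, put $R_\zeta=(P(\zeta)+\Pi_\zeta)^{-1}(I-\Pi_\zeta)$. Then $R_\zeta P(\zeta)=I-\Pi_\zeta$, so
$$\delta_x=p_\zeta(x)\,\ell_\zeta+\delta_xR_\zeta P(\zeta). \tag{3}$$
Multiply by $e^{\zeta\cdot x}$ and apply $\Theta$. ∎

In both theorems, $\Theta$ is obtained by substituting $A$ for $\zeta$, and (2) follows from (1).

## 3. Proof of Theorem A

By (F1), $V_N=X_w$ for $w=(1+|x|)^N$. A Bloch solution lies in $V_N$ exactly when its exponent is imaginary, and it is then bounded. If $V_N\ne0$, Lemma 1 with $H=I$ gives such a solution. This proves part 1. Joint eigenvectors with distinct eigenvalues are linearly independent, so $\dim V_0=\infty$ when $Z$ is infinite.

**Step 1: the size of $\mathcal F_N(\kappa)$.** Let $\kappa\in\mathbb C^n$. The operators $\Delta_j=e^{-\kappa_j}T_j-I$ map $\mathcal F_r(\kappa)$ into $\mathcal F_{r-1}(\kappa)$, where $\mathcal F_{-1}=0$. For $u\in\mathcal F_r(\kappa)$ and $|\alpha|=r$,
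$$\Delta^\alpha u=\alpha!\,e^{\kappa\cdot x}p_\alpha\in\mathcal F_0(\kappa).$$
These functions all vanish exactly when $u\in\mathcal F_{r-1}(\kappa)$. Summing over $r\le N$ gives
$$\dim\mathcal F_N(\kappa)\le q_N\dim\mathcal F_0(\kappa)<\infty. \tag{4}$$
The last inequality holds because, by (F1), the unit ball of $\mathcal F_0(\kappa)$ in the norm $\max_\Omega|u|$ is compact.

**Step 2: decomposition of $V_N$.** Suppose $Z$ is finite. By Lemma 1, each $T_j$ has finite spectrum on $V_N$, contained in the unit circle. Products of the Riesz projections split $V_N$ into finitely many closed invariant subspaces. On each nonzero summand $Y$ we have $\sigma(T_j|_Y)=\{e^{\kappa_j}\}$ for some $\kappa\in i\mathbb R^n$.

On $Y$, define $B_j=\log(I+\Delta_j)$ by its power series. The $B_j$ commute and have spectral radius zero. For $\gamma\in\mathbb Z^n$, we have $\|e^{\gamma\cdot B}\|\le(1+|\gamma|)^N$. Splitting $t\in\mathbb R^n$ into integer and fractional parts gives
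$$\|e^{t\cdot B}\|\le C(1+|t|)^N .$$
For fixed $t$, the entire function $s\mapsto e^{s\,t\cdot B}$ has exponential type zero, since $t\cdot B$ has spectral radius zero. By (F3), $(t\cdot B)^{N+1}=0$. As $t$ is arbitrary, $B^\alpha=0$ for $|\alpha|>N$.

Lemma 2 with $A=\kappa+B$ now gives, for $u\in Y$,
$$u(x)=e^{\kappa\cdot x}\sum_{|\alpha|\le N}\frac{x^\alpha}{\alpha!}\,(SB^\alpha u)(x).$$
Thus $Y\subset\mathcal F_N(\kappa)$, and $\kappa\in Z$ by (4). Conversely, the spaces $\mathcal F_N(\kappa)$, $\kappa\in Z$, lie in distinct joint generalized eigenspaces in $V_N$. This proves part 3. Together with (4), it gives part 4 and the rest of part 2.

**Step 3: the dimension formula.** Let $\kappa$ be as in part 5. Let $J$ be the algebra of Taylor jets of order $N$ at $\kappa$, so $\dim J=q_N$. Let $\mathcal M\subset J^*$ be the annihilator of $\lambda J$. Since $Pu_\zeta=\lambda u_\zeta$, the formula $u(x)=\mu(u_\zeta(x))$ defines a linear map $\mathcal M\to\mathcal F_N(\kappa)$.

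*This map is injective.* The functions $u_\zeta(x_0+\gamma)=e^{\zeta\cdot x_0}e^{\zeta\cdot\gamma}$ span $J$, because $e^{\zeta\cdot x_0}$ is a unit and the functions $e^{\zeta_j}-e^{\kappa_j}$ are local coordinates.

*It is surjective.* On $X=\mathcal F_N(\kappa)$, put $B_j=\log(I+\Delta_j)$ and $A=\kappa+B$. By Step 1, $B^\alpha=0$ for $|\alpha|>N$. Given $u\in X$, define
$$\Theta\Big(\sum_\alpha(\zeta-\kappa)^\alpha F_\alpha\Big)=\sum_{|\alpha|\le N}F_\alpha(SB^\alpha u).$$
Then $\Theta(\zeta^\alpha f)=f(SA^\alpha u)$ for $f\in E^*$. Since $\Theta$ depends only on $N$-jets, it suffices to check the first condition in (2) for $F=\zeta^\beta g$ with $g\in E_0^*$. By (1),
$$\Theta(\zeta^\beta gP(\zeta))=g\Big(\sum_\alpha P_\alpha SA^\alpha A^\beta u\Big)=0,\qquad \Theta(e^{\zeta\cdot x}\delta_x)=(Se^{x\cdot A}u)(x)=u(x).$$
Lemma 3 supplies the required $\mu\in\mathcal M$.

Orders of vanishing add under multiplication. So multiplication by $\lambda$ on $J$ kills exactly the jets vanishing to order greater than $N-l$. Its rank is therefore $q_{N-l}$, and
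$$\dim\mathcal F_N(\kappa)=\dim\mathcal M=q_N-q_{N-l}.$$

Each $\mu\in J^*$ has the form $\mu(\varphi)=(\varphi(\kappa+\partial)Q)(0)$ for a unique polynomial $Q$ of degree at most $N$. It lies in $\mathcal M$ exactly when $\lambda(\kappa+\partial)Q=0$. The same count applied to $\lambda_l(\zeta-\kappa)$ shows that $\ker\lambda_l(\partial)$ has the same dimension.

For the explicit isomorphism, let $\mathcal R$ be a right inverse of $\lambda_l(\partial)$ that preserves homogeneity. The operator
$$I+\mathcal R\big(\lambda(\kappa+\partial)-\lambda_l(\partial)\big)$$
is the identity plus a degree-lowering map, so it is invertible on polynomials of degree at most $N$. Following it by $\lambda_l(\partial)$ gives $\lambda(\kappa+\partial)$. It therefore maps $\ker\lambda(\kappa+\partial)$ onto $\ker\lambda_l(\partial)$. ∎

## 4. Proof of Theorem B

**Step 1: the surface $\Xi$.** The facts in this step are known [Ag, LP], and we include a proof. For real $f$, the expression
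$$\Phi(f)=e^{-f}Pe^f=-\sum a_{ij}\partial_i\partial_jf-a\nabla f\cdot\nabla f+b\cdot\nabla f+c$$
is concave in $f$, and $\Phi(\log u_\xi)=\Lambda(\xi)$. If $f-\xi\cdot x$ is periodic, evaluation at a minimum and a maximum of $f-\log u_\xi$ gives
$$\min\Phi(f)\le\Lambda(\xi)\le\max\Phi(f).$$
Taking $f=\xi\cdot x$ shows that $\Lambda\to-\infty$ at infinity. Taking $f=t\log u_{\xi'}+(1-t)\log u_{\xi''}$ shows that $\Lambda$ is concave. Hence $\Lambda$ is continuous, and it is analytic by (F2), applied to $P$ minus a constant.

Since $\sup\Lambda>0$, the set $G=\{\Lambda\ge0\}$ is compact and convex, with boundary $\Xi$ and support function $h$. Also $\nabla\Lambda\ne0$ on $\Xi$. For $K=\Xi$, the function $\lambda$ of (F2) is the holomorphic extension of $\Lambda$.

The easy implication follows. Let $u(x)=\nu(u_\xi(x))$. The map $\zeta\mapsto p_\zeta\in E$ is holomorphic, so we may differentiate under $\nu$ to get $Pu=0$. Taking $U$ within distance $\varepsilon$ of $\Xi$ gives $|u(x)|\le C_\varepsilon e^{h(x)+\varepsilon|x|}$.

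For the other implication, let $X_\varepsilon=X_w$ with $w=e^{h(x)+\varepsilon|x|}$. This weight is submultiplicative because $h$ is subadditive. Fix $u\in\bigcap_{\varepsilon>0}X_\varepsilon$.

**Step 2: the exponents approach $\Xi$.** Let $\Sigma_\varepsilon$ be the set of exponents of Bloch solutions in $X_\varepsilon$, chosen with $|\operatorname{Im}\zeta_j|\le\pi$. We claim that
$$\delta(\varepsilon):=\sup_{\zeta\in\Sigma_\varepsilon}\operatorname{dist}(\zeta,\Xi)\longrightarrow0\qquad(\varepsilon\to0). \tag{5}$$

For $\zeta\in\Sigma_\varepsilon$, the bound $\|T^\gamma\|\le w(\gamma)$ gives $\operatorname{Re}\zeta\cdot x\le h(x)+\varepsilon|x|$ on $\mathbb Z^n$. By homogeneity and continuity, this holds on $\mathbb R^n$. So the sets $\Sigma_\varepsilon$, $\varepsilon\le1$, are uniformly bounded.

Let $\zeta$ be a limit of points of $\Sigma_{\varepsilon_k}$ with $\varepsilon_k\to0$. Then $\xi=\operatorname{Re}\zeta\in G$. Normalize the corresponding Bloch solutions to have maximum modulus one on $\Omega$. By (F1), a subsequence converges to a Bloch solution $v$ with exponent $\zeta$.

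The quotient $g=v/u_\xi$ has periodic modulus and satisfies
$$-\sum a_{ij}\partial_i\partial_jg+(b-2a\nabla\log u_\xi)\cdot\nabla g+\Lambda(\xi)g=0,\qquad\Lambda(\xi)\ge0.$$
After multiplying by a constant, we may assume that $|g|\le1$ and that $g=1$ somewhere. The strong maximum principle gives $\operatorname{Re}g\equiv1$, hence $g\equiv1$. Therefore $\Lambda(\xi)=0$ and $\operatorname{Im}\zeta=0$. This proves (5).

**Step 3: the logarithms.** Fix $\varepsilon_0$ with $\delta(\varepsilon_0)\le1$, and consider only $\varepsilon\le\varepsilon_0$. The numbers $e^{\zeta_j}$, $\zeta\in\Sigma_{\varepsilon_0}$, lie in a compact subset of the open right half-plane. Hence they lie in a disc $|s-r|<r$. By Lemma 1, so does the spectrum of $T_j$ on $X_\varepsilon$. The series
$$A_j=\log r-\sum_{k\ge1}\frac{(I-T_j/r)^k}{k}$$
therefore converges in $\mathfrak A$, and $e^{A_j}=T_j$. On a Bloch solution with exponent $\zeta\in\Sigma_\varepsilon$, the operator $A_j$ acts as $\zeta_j$.

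For $z\in\mathbb C^n$, put
$$M_k=\bar z_k-A_k,\qquad \rho(z)=\sum_k(z_k-A_k)M_k\in\mathfrak A .$$
The eigenvalue of $\rho(z)$ on that Bloch solution has real part
$$|z-\operatorname{Re}\zeta|^2-|\operatorname{Im}\zeta|^2 .$$
This is positive if $\operatorname{dist}(z,\Xi)>2\delta(\varepsilon)$. By Lemma 1, $\rho(z)$ is invertible on $X_\varepsilon$ for all such $z$.

The operators $A_j$, $\rho(z)^{-1}$ and the map $S$ of Lemma 2 are compatible with the inclusions between the spaces $X_\varepsilon$. We may therefore decrease $\varepsilon$ at any time without changing their action on $u$.

**Step 4: an explicit kernel.** Let $W\subset\mathbb C^n$ be an open neighbourhood of $\Xi$, and let $\chi\in C_c^\infty(W)$ equal $1$ near $\Xi$. Write $\bar\partial_k=\partial/\partial\bar z_k$. For small $\varepsilon$, (5) and Step 3 allow us to define
$$\omega_\chi(z)=-\frac{(n-1)!}{\pi^n}\sum_k(\bar\partial_k\chi)\,M_k\,\rho^{-n}\ \in C_c^\infty(W,\mathfrak A).$$

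Call a function *exact* if it equals $\sum_k\bar\partial_kf_k$ with $f_k\in C_c^\infty(W,\mathfrak A)$. An exact function integrates to zero against every scalar or vector-valued holomorphic function on $W$, by integration by parts. Integrals below are with respect to Lebesgue measure. We prove three properties.

*(i) For two such cutoffs, $\omega_\chi-\omega_{\chi'}$ is exact.* All the operators commute, and $\bar\partial_j\rho=z_j-A_j$. So for integers $s\ge1$,
$$\bar\partial_j(M_k\rho^{-s})=\delta_{jk}\rho^{-s}-s(z_j-A_j)M_k\rho^{-s-1},\qquad\sum_k\bar\partial_k(M_k\rho^{-s})=(n-s)\rho^{-s}. \tag{6}$$
Taking $s=n$ shows that $\omega_\chi-\omega_{\chi'}$ is a constant multiple of $\sum_k\bar\partial_k\big((\chi-\chi')M_k\rho^{-n}\big)$.

*(ii) Each $(z^\alpha-A^\alpha)\,\omega_\chi$ is exact.* Put $\eta_k=M_k\rho^{1-n}$. By (6) with $s=n-1$,
$$\begin{aligned}(n-1)(z_j-A_j)\sum_k(\bar\partial_k\chi)M_k\rho^{-n}&=\sum_k\big(\bar\partial_j\chi\,\bar\partial_k\eta_k-\bar\partial_k\chi\,\bar\partial_j\eta_k\big)\\&=\sum_k\big(\bar\partial_k(\eta_k\bar\partial_j\chi)-\bar\partial_j(\eta_k\bar\partial_k\chi)\big).\end{aligned}$$
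So $(z_j-A_j)\omega_\chi$ is exact. The general case follows because $z^\alpha-A^\alpha$ is a combination of the $z_j-A_j$ with coefficients polynomial in $z$ and $A$.

*(iii) $\int\omega_\chi=I$.* By (i) with $W=\mathbb C^n$, we may take $\chi(z)=\chi_0(|z|^2/R^2)$, where $\chi_0=1$ on $[0,1]$ and $R$ is large. Rescaling $z$ by $R$ replaces $A$ by $A/R$. As $R\to\infty$, the integral tends to its value for $A=0$, which is
$$-\frac{(n-1)!}{\pi^n}\cdot\frac{2\pi^n}{(n-1)!}\int_0^\infty\chi_0'(t^2)\,t\,dt\cdot I=I .$$

By (ii), (iii) and the exponential series,
$$\int e^{z\cdot x}\omega_\chi(z)=e^{x\cdot A}. \tag{7}$$

**Step 5: the hyperfunction.** For $F$ holomorphic on $W$ with values in $E^*$, put
$$\Theta(F)=\int F(z)\big(S\,\omega_\chi(z)u\big).$$
By (i), this depends only on the germ of $F$ at $\Xi$. For $E_0^*$-valued $F$, (ii) and (1) give
$$\Theta\big(F(\zeta)P(\zeta)\big)=\int F(z)\Big(\sum_\alpha P_\alpha SA^\alpha\,\omega_\chi(z)u\Big)=0 .$$
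By (7) and (1), $\Theta(e^{\zeta\cdot x}\delta_x)=u(x)$.

Lemma 3 now gives a functional $\mu$ on $\mathcal O(\Xi)$ that vanishes on multiples of $\Lambda$ and satisfies $u(x)=\mu(u_\zeta(x))$. The defining integral shows that $|\mu(\varphi)|\le C_W\sup_W|\varphi|$ for every complex neighbourhood $W$ of $\Xi$.

It remains to regard $\mu$ as a functional on $\Xi$ itself. Since $|\nabla\Lambda|^2>0$ on $\Xi$, the implicit function theorem gives, for $\zeta$ near $\Xi$, a unique small holomorphic $t(\zeta)$ such that
$$\tau(\zeta)=\zeta+t(\zeta)\nabla\Lambda(\zeta)\in\Xi_{\mathbb C}.$$
The map $\tau$ is the identity on $\Xi_{\mathbb C}$ near $\Xi$. Define $\nu(\psi)=\mu(\psi\circ\tau)$. The bound on $\mu$ with $W=\tau^{-1}(U)$ shows that $\nu$ is a hyperfunction on $\Xi$.

For $\varphi\in\mathcal O(\Xi)$, the difference $\varphi-\varphi\circ\tau$ vanishes on $\Xi_{\mathbb C}$. It is therefore divisible by $\Lambda$, because $d\Lambda\ne0$. Hence $\mu(\varphi)=\nu(\varphi|_\Xi)$, and in particular $u(x)=\nu(u_\xi(x))$. ∎

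## 5. Two consequences of the proofs

**A formula for the hyperfunction.** Identity (3) at $x=0$ gives $\mu(\varphi)=\Theta(\varphi\,\delta_0)$. Writing $\varphi(\log T)=\int\varphi\,\omega_\chi$, we obtain
$$\nu(\varphi|_\Xi)=\big(\varphi(\log T)\,u\big)(0).$$

**A Liouville theorem without an equation.** The proof of parts 1–4 of Theorem A uses only translation invariance and compactness. With $V_N$ defined by the pointwise bound, those parts hold for any $\mathbb Z^n$-invariant complex linear space of continuous functions on $\mathbb R^n$ in which every locally bounded sequence has a subsequence converging locally uniformly to an element of the space.
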